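\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,booktabs,graphicx}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathcal W}
\newcommand{\db}{\bar\delta}

\begin{document}
\title{A short proof of the prism manifold realization theorem for $q>p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballinger, Ni, Ochse and Vafaee determined which prism manifolds $P(p,q)$ with $q>p$ arise from positive integral surgery on a knot in $S^3$, together with the knot Floer homology of every such knot. We give a short proof of their theorem. Halving the changemaker vector leads to a lattice in which the pairing of any two ``odd'' irreducible vectors is determined by their norms, and the classification follows from this relation.
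\end{abstract}
\maketitle

\section{Introduction}

For coprime integers $p>1$ and $q$, let $P(p,q)$ denote the oriented Seifert fibered space with invariants
\[
(-1;(2,1),(2,1),(p,q)).
\]
These are the prism manifolds. The question of which ones arise from positive integral surgery on knots in $S^3$ was treated in \cite{Prism1} for $q<0$, in \cite{Prism2} for $q>p$, and in \cite{Prism3} for $0<q<p$. Our purpose is to give a shorter proof of the main theorem of \cite{Prism2}. As in those papers, the primitive/Seifert-fibered (P/SF) knots in $S^3$, which were catalogued in \cite{BK}, are called \emph{Berge--Kang knots}.

\begin{theorem}[Ballinger--Ni--Ochse--Vafaee]\label{thm:main}
Let $q>p>1$ be coprime. There is a knot $K\subset S^3$ with $S^3_{4q}(K)\cong P(p,q)$ if and only if $P(p,q)$ appears in Table~\ref{tab:types}. For every such $K$ there is a Berge--Kang knot $K_0$ with $S^3_{4q}(K_0)\cong P(p,q)$ and $\widehat{HFK}(K_0)\cong\widehat{HFK}(K)$.
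\end{theorem}

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{The realizable $P(p,q)$ with $q>p$. Both $p>1$ and $r$ are odd.}\label{tab:types}
\begin{tabular}{@{}lll@{}}\toprule
Type & $q$ & Conditions\\\midrule
1A & $(p^2+3p+4)/2$ & \\
1B & $(p^2+3p+4)/22$ & $p\equiv3,5 \pmod{22}$, \ $p\ne3,5$\\
2 & $(r^2p-1)/|4r+2|$ & $r\equiv-1\pmod 4$, \ $r\ne-5,-1,3$, \ $p\equiv-2r+3\pmod{4r+2}$\\
3A & $(p-1)(p-4)/(2r)$ & $r\ge5$, \ $p\equiv1\pmod{2r}$, \ $p\ne2r+1$\\
3B & $(p-1)(p-4)/(2r)$ & $r\ge1$, \ $p\equiv r+4\pmod{2r}$, \ $p>r+4$\\
4 & $((2r+1)^2p-1)/(2r^2)$ & $r\ne\pm1$, \ $p\equiv-4r+1\pmod{2r^2}$\\
5 & $(r^2p-1)/(r^2-2r-1)$ & $r>1$, \ $p\equiv-2r+5\pmod{r^2-2r-1}$\\
Sporadic & & $(p,q)=(11,19),\ (13,34)$\\\bottomrule
\end{tabular}
\end{table}

We start where \cite{Prism2} does, with Greene's obstruction \cite{GreeneLens,GreeneCabling}.

\begin{definition}
A vector with nonnegative integer entries is a \emph{changemaker} if every integer between $0$ and the sum of its entries is the sum of some of its entries.
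\end{definition}

When $q>p$, the manifold $P(p,q)$ bounds a sharp four--manifold, whose intersection lattice we denote by $C(p,q)$. If $P(p,q)$ is $4q$--surgery on a knot, then $C(p,q)$ is the orthogonal complement of a changemaker. Most of \cite{Prism2} is spent on the following classification.

\begin{theorem}\label{thm:lattice}
Let $q>p>1$ be coprime. If $C(p,q)\cong\sigma^\perp$ for a changemaker $\sigma$, then $\sigma$ and $(p,q)$ are given by one of the rows of Table~\ref{tab:final}.
\end{theorem}

Our proof runs as follows. The vector $\sigma$ has exactly four odd entries. After an orthogonal change of these four coordinates, $\sigma/2$ becomes a changemaker $\tau$ with one entry fewer, and three entries of $\tau$ are marked. Call a vector of $\tau^\perp$ \emph{odd} if its three marked coordinates have odd sum. Any two odd irreducible vectors $v\ne\pm w$ satisfy
\[
\pm\, v\cdot w=\min(v\cdot v,\ w\cdot w)-1 .
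\]
Such vectors are easy to write down, and this relation quickly determines an initial segment of $\tau$. A single lemma, valid for all families, then shows that the remaining entries are equal and computes them. This takes the place of the analysis of intersection graphs, claws and heavy triples in \cite[Sections~4--7]{Prism2}.

\begin{rmk}
We use no result of \cite{Prism2}, and we do not use the classification of linear changemaker lattices in \cite{GreeneLens}. We do borrow ideas from both. Lemmas~\ref{lem:cycles}, \ref{lem:irred} and~\ref{lem:segments} are versions of Greene's lemmas on intervals and standard bases \cite[Section~3]{GreeneLens}, and the role of a norm $4$ vector with even pairings was recognized in \cite{Prism2}. A linear lattice of discriminant $q$ is used in \cite{Prism3} for $q<p<2q$, where it arises from a rational ball. The relation \eqref{eq:key} also occurs in the work of de Jong and van Straten on cyclic quotient singularities \cite{dJvS}.

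As in \cite{Prism2}, the existence of the knots is quoted. We take it from Shang's explicit construction \cite{Shang}. His braids allow us to match knots with changemakers by hand, without computing any Alexander polynomial.
\end{rmk}

\subsection{Organization}
Section~\ref{sec:prelim} contains the topological input. Section~\ref{sec:linear} describes the lattice $\tau^\perp$ abstractly, and Section~\ref{sec:change} constructs $\tau$ and proves the extension lemma. The initial segments are found in Sections~\ref{sec:big} and~\ref{sec:one}, according to the smallest marked entry $\alpha$. Theorem~\ref{thm:lattice} is proved in Section~\ref{sec:pq}, and Theorem~\ref{thm:main} in Section~\ref{sec:knots}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $q>p>1$ are coprime. The \emph{norm} of a lattice vector is $|v|=v\cdot v$, and $a^{[j]}$ stands for $j$ copies of $a$.

\subsection{The four--manifold $X(p,q)$}
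Expand
\[
q/p=[b_0,\dots,b_m]^-=b_0-1/[b_1,\dots,b_m]^-,\qquad b_j\ge2 .
\]
Since $p>1$, we have $m\ge1$. Let $\Gamma$ be the planar graph consisting of a path with vertices $0,\dots,m$ from left to right (the \emph{rim}), one more vertex (the \emph{hub}), and just enough edges from the hub to the rim (the \emph{spokes}) to give each vertex $j$ degree $b_j$. Let $n+1$ be the number of spokes. Fix a spoke at the vertex $0$ and call it the \emph{base}. Let $\widetilde\Gamma$ be obtained from $\Gamma$ by replacing the base with two parallel paths of length two.

The \emph{flow lattice} of a graph is its first homology, with the pairing for which the edges are orthonormal. Let $C(p,q)$ and $\Lambda$ be the flow lattices of $\widetilde\Gamma$ and $\Gamma$. Their ranks are $n+1$ and $n$, and neither contains a vector of norm $1$.

\begin{lemma}\label{lem:sharp}
$P(p,q)$ bounds a sharp four--manifold $X=X(p,q)$ with $H_1(X)=0$ and $(H_2(X),-Q_X)\cong C(p,q)$.
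\end{lemma}
\begin{proof}
Let $L$ be the alternating link with black graph $\widetilde\Gamma$. By \cite[Theorem~3.4 and Lemma~3.6]{OSdouble}, its branched double cover $\Sigma(L)$ bounds such a manifold.

Deleting the hub from $\widetilde\Gamma$ leaves a tree. The white surface of $L$, which is the positive definite one, is the plumbing along this tree of unknotted bands with $\deg v$ half twists, one for each vertex $v$. Hence $\Sigma(L)$ bounds the plumbing of disk bundles with Euler numbers $\deg v$ (see \cite{AK}). This plumbing has central weight $b_0+1$ and legs $(2)$, $(2)$, $(b_1,\dots,b_m)$. With all weights negated, its boundary is $P(p,-q)=-P(p,q)$ \cite[Section~2.1]{Prism1}. So $\Sigma(L)\cong P(p,q)$.
\end{proof}

\subsection{Input from Heegaard Floer homology}
Let $W_N(K)$ be the trace of $N$--surgery on $K$. If $\Delta_K(T)=\sum a_jT^j$ is the symmetrized Alexander polynomial, put $t_i(K)=\sum_{j\ge1}j\,a_{|i|+j}$.

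\begin{definition}
Let $\sigma\in\Z^\nu$ have an entry equal to $1$. A knot $K$ \emph{carries} $\sigma$ if $-W_{|\sigma|}(K)$ embeds in a smooth, closed, negative definite four--manifold with $H_1=0$, so that a generator of its second homology has coordinates $\sigma$ in some orthonormal basis. We also set
\[
t_i(\sigma)=\min\Big\{\tfrac18(|\mathfrak c|-\nu)\ :\ \mathfrak c\in(2\Z+1)^\nu,\ \ \mathfrak c\cdot\sigma+|\sigma|\equiv2i \bmod 2|\sigma|\Big\}.
\]
\end{definition}

\begin{theorem}[Greene \cite{GreeneCabling}]\label{thm:greene}
Suppose that $S^3_{4q}(K)\cong P(p,q)$.
\begin{enumerate}
\item If $K$ carries a vector $\sigma$ of norm $4q$, then $t_i(K)\le t_i(\sigma)$ for $-2q\le i\le2q$, and $t_i(K)=0$ for all other $i$.
\item $K$ carries a changemaker $\sigma\in\Z^{n+2}$ of norm $4q$ with $\sigma^\perp\cong C(p,q)$, for which equality holds in \textup{(1)}.
\item The sum $\sum_{-2q<i\le2q}t_i(K)$ depends only on $(p,q)$.
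\end{enumerate}
\end{theorem}

Part (1) is \cite[Lemma~2.5 and Proposition~3.1]{GreeneCabling}, applied to the complement of the trace. Part (2) is \cite[Lemma~2.5 and Theorem~3.3]{GreeneCabling}, applied to $X(p,q)$; the inclusion $C(p,q)\subset\sigma^\perp$ is an equality because both lattices have discriminant $4q$. Part (3) follows by summing the formula $2t_i(K)=d(S^3_{4q}(U),i)-d(S^3_{4q}(K),i)$ of \cite[Theorem~2.4]{GreeneCabling}, where $U$ is the unknot. We call a vector as in (2) a \emph{changemaker of} $K$.

\begin{cor}\label{cor:hfk}
Suppose that $S^3_{4q}(K)\cong S^3_{4q}(K_0)\cong P(p,q)$, and that $K_0$ carries a changemaker of $K$. Then $\widehat{HFK}(K_0)\cong\widehat{HFK}(K)$.
\end{cor}
\begin{proof}
Parts (1) and (2) give $t_i(K_0)\le t_i(K)$ for all $i$, and (3) forces equality. So $\Delta_{K_0}=\Delta_K$. The Alexander polynomial of a knot with a positive L-space surgery determines its knot Floer homology \cite[Theorem~1.2]{OSlens}.
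\end{proof}

\section{Linear lattices}\label{sec:linear}

By a \emph{cycle} we mean an oriented simple cycle of $\Gamma$, regarded as an element of $\Lambda$. A cycle uses two spokes, its \emph{ends}, and it \emph{covers} the part of the rim between them. A vector of $\Lambda$ is \emph{odd} or \emph{even} according to the parity of its flow along the base.

Let $\W$ be the set of cycles that leave the hub along the base. It is a basis of $\Lambda$, and the odd cycles are the elements of $\pm\W$. We label the base by $0$, and every other spoke by the element of $\W$ that uses it. The spoke $w$ is then attached to the vertex $|w|-2$, and each cycle is the difference of its ends. Counting common edges gives our main tool:
\begin{equation}\label{eq:key}
w\cdot w'=\min(|w|,|w'|)-1\qquad\text{for distinct } w,w'\in\W .
\end{equation}
We will use three consequences freely.
\begin{itemize}
\item Two odd cycles are never orthogonal.
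\item An odd cycle that pairs positively with an element of $\W$ lies in $\W$.
\item If $w\in\W$ is an end of an even cycle $v$, then $v\cdot w\ne0$. The other end is $w-v$ if $v\cdot w>0$, and $w+v$ if $v\cdot w<0$.
\end{itemize}

The vertices that meet spokes cut the rim into \emph{segments}. A \emph{root} is a vector of norm $2$, that is, a cycle formed by two parallel spokes. Reflection in a root exchanges these two spokes. A nonzero vector is \emph{irreducible} if it is not a sum $v'+v''$ of nonzero vectors with $v'\cdot v''\ge0$.

\begin{lemma}\label{lem:cycles}
\begin{enumerate}
\item Every irreducible vector is a cycle.
\item A cycle covering more than one segment is a sum $v'+v''$ with $|v'|,|v''|\ge3$ and $v'\cdot v''=-1$.
\item Two cycles with no rim edge in common are orthogonal if they have no common end, and pair to $\pm1$ if they have exactly one.
\item Two cycles covering the same part of the rim agree, up to sign, modulo the span of the roots.
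\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero flow $v$ has a cycle $v'$ in its support that is oriented along the flow, and then $v'\cdot(v-v')\ge0$. This proves (1). For (2), cut the cycle along an intermediate spoke. Parts (3) and (4) are clear.
\end{proof}

\section{Changemaker lattices}\label{sec:change}

From here to the end of Section~\ref{sec:pq}, we assume that $C(p,q)=\sigma^\perp\subset\Z^{n+2}$ for a changemaker $\sigma=\sum\sigma_ie_i$. All $\sigma_i$ are positive, since $C(p,q)$ has no vector of norm $1$. We may assume that $\sigma_0=1$.

\subsection{Halving the changemaker}

\begin{prop}\label{prop:half}
The vector $\sigma$ has exactly four odd entries $1\le a\le b\le c$, and $c=a+b+\epsilon$ with $\epsilon=\pm1$. Let $\tau\in\Z^{n+1}$ have as its entries the halves of the even entries of $\sigma$, together with
\[
\alpha=\tfrac12(a+\epsilon),\qquad\beta=\tfrac12(b+\epsilon),\qquad\gamma=\tfrac12(a+b)
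\]
at three basis vectors $x,y,z$. Then $\Lambda\cong\tau^\perp$, and a vector $v$ is odd if and only if $v\cdot(x+y+z)$ is odd.
\end{prop}
\begin{proof}
Let $\rho\in C(p,q)$ be the cycle of length four formed by the two paths that replace the base. If a flow $v$ takes the values $i$ and $j$ on these paths, then $v\cdot\rho=2(i-j)$. The orthogonal projection $\pi(v)$ of $v$ to $\rho^\perp$ takes the value $(i+j)/2$ on each of the four edges, which together contribute $(i+j)^2$ to its norm. Thus $\pi(C(p,q))\cong\Lambda$, and $\pi(v)$ is odd exactly when $v\cdot\rho/2$ is odd.

Since $\rho\cdot\sigma=0$, we have $\rho\ne\pm2e_i$, so $\rho$ has four entries $\pm1$. Since $\rho$ pairs evenly with each $e_i-\sigma_ie_0$, we get $\rho\equiv\sigma\pmod2$. So $\sigma$ has four odd entries, and a signed sum of them vanishes. After naming the corresponding basis vectors suitably and changing the sign of $\rho$ if necessary, we have $\rho=\epsilon e_0+e_a+e_b-e_c$. The vectors $\rho/2$ and
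\[
x=\tfrac12(\epsilon e_0+e_a-e_b+e_c),\quad y=\tfrac12(\epsilon e_0-e_a+e_b+e_c),\quad z=\tfrac12(-\epsilon e_0+e_a+e_b+e_c)
\]
are orthonormal. Let $M\cong\Z^{n+1}$ be spanned by $x,y,z$ and the $e_i$ with $\sigma_i$ even. Then $\sigma/2$ is the vector $\tau\in M$ of the statement. Moreover,
\[
\{v\in\Z^{n+2}: v\cdot\rho\text{ is even}\}=\{u+j\rho/2: u\in M,\ j\equiv u\cdot(x+y+z)\bmod2\},
\]
because the right side is contained in the left and both have discriminant $4$. Hence $\pi(\sigma^\perp)=\tau^\perp$, with the parities as stated.
\end{proof}

We identify $\Lambda$ with $\tau^\perp$. This identification may be replaced by its negative, so we are free to declare that one chosen odd cycle lies in $\W$.

The basis vectors of $M$ will be called \emph{coins}, and $x,y,z$ are the \emph{marked} coins. The \emph{value} of a coin $e$ is $\tau\cdot e$. It is positive, since $\Lambda$ has no vector of norm $1$. By ``a value'' we mean the value of some coin. A set of coins and the sum of its elements are denoted by the same letter. The roots of $\Lambda$ are the differences of two coins of equal value, and reflection in a root exchanges the two coins.

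\subsection{Payments}

\begin{lemma}\label{lem:irred}
The following vectors of $\Lambda$ are irreducible, and hence are cycles.
\begin{enumerate}
\item A signed sum of distinct coins, no proper nonempty part of which lies in $\Lambda$. In particular, this covers $h-A$, where $A$ is a set of coins and $h\notin A$ is a coin.
\item A vector $h-f-A$, where $A$ is the set of all coins of smaller value than the coin $h$, and $f\in A$ has value $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $v=v'+v''$ with $v'\cdot v''\ge0$. A coordinate in which $v$ vanishes contributes at most $0$ to $v'\cdot v''$. One in which $v$ is $\pm1$ contributes either $0$ or at most $-2$. In (1), all contributions therefore vanish, so $v'$ is a part of $v$.

In (2), the coordinate $f$ contributes at most $1$. If all other contributions vanish, then the summand not involving $h$ has no positive entry, so it is zero. Otherwise $f$ contributes $1$, a single coin $e\notin A\cup\{h\}$ contributes $-1$, and the summand not involving $h$ is $e-A'$ with $A'\subset A$. This is impossible, since $e$ is worth at least as much as $h$, which is worth more than $A$.
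\end{proof}

Let $h$ be a coin of value $d>1$, and suppose that every positive integer less than $d$ is the total value of a set of coins. Let $S\ge d-1$ be the total value of the coins worth less than $d$. Each of these coins is worth at most one more than the sum of the smaller ones. By induction, they can make every amount up to $S$.

If $S\ge d$, a \emph{payment} for $h$ (or for $d$) is a vector $h-A\in\Lambda$, where $A$ is a set of coins of value less than $d$, with as few elements as possible. If $S=d-1$, we call $d$ \emph{tight}, and a payment is a vector as in Lemma~\ref{lem:irred}(2). Payments are cycles of norm at least $3$. Permuting coins of equal value takes payments to payments.

\begin{lemma}\label{lem:tau}
We have $\epsilon=1$, so that $\alpha\le\beta\le\gamma=\alpha+\beta-1$. The vector $\tau$ is a changemaker. If $d$ is tight, then $d\le\alpha$ or $d=\beta$.
\end{lemma}
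\begin{proof}
Suppose that $\epsilon=-1$. For $1\le j\le\alpha$, the number $2j<a$ is a sum of entries of $\sigma$, necessarily of even ones. So $j$ is the value of a set of unmarked coins. In particular there is an unmarked coin $f$ of value $1$, and $\zeta=x+y-z+f$ is an odd cycle. If $\alpha=1$, then $\zeta$ is orthogonal to the odd cycle $x-f$. If $\alpha>1$, a payment $v$ for $x$ is an odd cycle with $|v|\ge3$ and $v\cdot\zeta\in\{0,\pm1\}$. Both contradict \eqref{eq:key}.

So $\epsilon=1$, and the odd entries of $\sigma$ are
\begin{equation}\label{eq:odd}
1,\quad 2\alpha-1,\quad2\beta-1,\quad2\gamma+1 .
\end{equation}
The even subset sums of these four numbers are exactly twice the subset sums of $\alpha,\beta,\gamma$. Hence $\tau$ is a changemaker.

If $\beta<d\le\gamma$, then $S\ge\alpha+\beta>d$. If $\alpha<d<\beta$ or $d>\gamma$, the entries of $\sigma$ that are at most $2d-1$ add up to $2S$. Since $2d-1$ is a subset sum of $\sigma$, we get $S\ge d$.
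\end{proof}

Fix a payment $v_d$ for each value $d>1$. We allow ourselves to modify it by permuting coins of equal value, which does not change the part of the rim that it covers. Let $\Lambda_D\subset\Lambda$ consist of the vectors supported on the coins of value at most $D$. The roots in $\Lambda_D$ and the $v_d$ with $d\le D$ span $\Lambda_D\otimes\Q$.

\begin{lemma}\label{lem:segments}
If $d$ is not tight, then $v_d$ covers exactly one segment, and no cycle in $\Lambda_{d-1}$ covers exactly that segment. If no value is tight, this gives a bijection between the values $d>1$ and the segments.
\end{lemma}
\begin{proof}
Suppose that $v_d=h-A$ splits as in Lemma~\ref{lem:cycles}(2). Counting contributions as in Lemma~\ref{lem:irred}, the summands must be $e-A'$ and $h-e-(A\setminus A')$, where $e\notin A\cup\{h\}$ and $A'\subsetneq A$ has at least two elements. This contradicts the minimality of $A$.

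The sum of the coefficients of the coins of value $d$ vanishes on $\Lambda_{d-1}$ and on all roots, but not on $v_d$. So the second claim follows from Lemma~\ref{lem:cycles}(4). The last claim follows because the roots and the $v_d$ span $\Lambda\otimes\Q$.
\end{proof}

\subsection{The extension lemma}
Put $\W_D=\W\cap\Lambda_D$, and let $\tau_D$ be the part of $\tau$ supported on the coins of value at most $D$.

\begin{definition}\label{def:core}
For a value $D\ge\gamma$, we call $\tau_D$ a \emph{core} if
\begin{enumerate}
\item $\W_D$ spans $\Lambda_D\otimes\Q$, that is, it has one element fewer than $\tau_D$ has entries; and
\item every element of $\W\setminus\W_D$ has larger norm than every element of $\W_D$.
\end{enumerate}
\end{definition}

\begin{rmk}\label{rmk:core}
Two elements of $\W$ of equal norm differ by an exchange of coins of equal value. So for (2) it suffices that no norm occurring in $\W$ is skipped in $\W_D$. The norm $2$ is never skipped, since an odd root involves a marked coin.

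If no value is tight, then (1) implies (2). Indeed, every segment covered by an element of $\W_D$ is then covered by some $v_d$ with $d\le D$, and the ends of this $v_d$ lie in $\W_D\cup\{0\}$ by (1).
\end{rmk}

\begin{lemma}\label{lem:extend}
Let $\tau_D$ be a core, and let $w_*\in\W_D$ have the largest norm. Let $\lambda$ be an integer vector, supported on the coins of $\tau_D$, that pairs to $\pm1$ with $w_*$ and to $0$ with the rest of $\W_D$. Then at most one value exceeds $D$. If there is one, it has a payment $h-A$ in which $A$ contains an even number of marked coins and
\[
A\equiv\pm\lambda\pmod{\tau_D}.
\]
Each coin of this value contributes to $\W$ one element of norm $|w_*|+\#A-1$.
\end{lemma}
\begin{proof}
The set $R=\W_D\cup\{0\}$ consists of all the spokes at the vertices $0,\dots,j$, where $j=|w_*|-2$. So each segment to the left of $j$ is exactly covered by a cycle in $\Lambda_D$. By Lemmas~\ref{lem:tau} and~\ref{lem:segments}, the $v_d$ with $d>D$ cover distinct segments to the right of $j$. At most one of them has an end in $R$.

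Suppose that $v_d=h-A$ has no end in $R$. Then it is even and orthogonal to $\Lambda_D$. So the part of $A$ of value at most $D$ is a multiple of $\tau_D$, and $A$ contains all or none of the coins of $\tau_D$. Since there are three marked coins, it contains none.

It follows that the payment $v_d=h-A$ for the least value $d>D$ has an end in $R$. After reflecting in a root, this end is $w_*$. Then $v_d$ is even, and $A$ pairs with $\W_D$ as $\pm\lambda$ does. This proves the claims about $A$. As $h$ runs over the coins of value $d$, the cycles $h-A$ join $w_*$ to distinct parallel spokes, which have the stated norm.

If there were a next value $d'>d$, then $v_{d'}$ would have no end in $R$, so it would use two coins $h_1,h_2$ of value $d$. It would then share an end with each of $h_1-A$ and $h_2-A$. So its two ends would be parallel, which is absurd.
\end{proof}

In the next two sections we show that $\tau$ either has one of the cores in Table~\ref{tab:cores}, or belongs to one of two further families. From now on $f_1,\dots,f_\ell$ are the unmarked coins of value $1$. We write $F=\sum f_i$, $G=\sum g_i$ and $H=\sum h_i$, and we may drop the subscript when there is only one coin of a kind.

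\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.35}
\caption{The cores. The columns $f_i,g_i,h_i$ give the values of the unmarked coins, and $\zeta_i=x+y-z-f_i$. The set $\W_D$ is listed by increasing norm and ends with $w_*$.}\label{tab:cores}
\resizebox{\textwidth}{!}{%
\begin{tabular}{@{}lllllll@{}}\toprule
 & $(\alpha,\beta,\gamma)$ & $f_i$ & $g_i$ & $h_i$ & $\W_D$ & $\lambda$\\\midrule
(i) & $(2,2,3)$ & $1^{[2]}$ & & & $x-F,\ y-F,\ \zeta_1,\ \zeta_2$ & $f_1+x+y+z$\\
(ii) & $(2,2,3)$ & $1$ & $4^{[s]}$ & & $g_i-z-f,\ \zeta,\ x-2f,\ y-2f$ & $y+z+G$\\
(iii) & $(2,3,4)$ & $1$ & $2$ & & $x-g,\ y-f-g,\ \zeta,\ x-2f$ & $g+x+y+2z$\\
(iv) & $(2,2s+3,2s+4)$ & $1^{[2]}$ & $2^{[s]}$ & & $x-g_i,\ x-F,\ \zeta_1,\ \zeta_2,\ 2x+G-z$ & $y+z$\\
(v) & $(2,2s+2,2s+3)$ & $1$ & $2^{[s]},\ s\ge1$ & & $x-g_i,\ \zeta,\ x-2f,\ y-G-2f$ & $y+z$\\\midrule
(vi) & $(1,k,k)$ & $1^{[k]}$ & & & $x-f_i,\ y-F,\ z-F$ & $z$\\
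(vii) & $(1,k,k)$ & $1^{[k-2]}$ & $(2k-1)^{[t]}$ & & $x-f_i,\ x-y-z+g_i,\ 2x+F-y,\ 2x+F-z$ & $z+G$\\
(viii) & $(1,k,k)$ & $1^{[k-2]}$ & $2k-1$ & $(2k)^{[t]},\ t\ge1$ & $x-f_i,\ x+g-h_i,\ x-y-z+g,$ & $z+g+H$\\
 & & & & & \quad $2x+F-y,\ 2x+F-z$ & \\
(xi) & $(1,1,1)$ & & $2^{[s]},\ s\ge1$ & $2s+1$ & $h-G-x,\ h-G-y,\ h-G-z,$ & $h+g_s$\\
 & & & & & \quad $h-G-x-y-z+g_i$ & \\
(xii) & $(1,2,2)$ & $1$ & $4^{[s]}$ & $4s+3$ & $x-f,\ h-G-f-y,\ h-G-f-z,$ & $h+g_s$ if $s\ge1$,\\
 & & & & & \quad $h-G+x-y-z,\ h-G+x-g_i$ & $h+y+z$ if $s=0$\\\bottomrule
\end{tabular}}
\end{table}

\section{$\alpha>1$}\label{sec:big}

Here $\ell\ge1$, and the vectors $\zeta_i=x+y-z-f_i$ are odd cycles by Lemma~\ref{lem:irred}(1). We take them to lie in $\W$. Then
\begin{equation}\label{eq:zeta}
w\cdot\zeta_i=\min(|w|,4)-1\qquad\text{for } w\in\W\setminus\{\zeta_i\}.
\end{equation}
For a payment $v$, we write $-c_i$ for the coefficient of $f_i$ in $v$.

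\begin{lemma}\label{lem:alpha2}
We have $\alpha=2$, $\ell\le2$, and $u:=x-f_1-f_\ell\in\W$. No unmarked coin has value $\beta$ or $\gamma$.
\end{lemma}
\begin{proof}
Suppose that $\ell\ge2$, and let $v$ be a payment for $x$. It is odd and $v\cdot\zeta_i=1+c_i>0$, so $v\in\W$. By \eqref{eq:zeta} the $c_i$ are equal and positive, so they all equal $1$. Then \eqref{eq:zeta} gives $|v|=3$. Thus $\ell=2$ and $v=x-f_1-f_2$.

Suppose that $\ell=1$, so that some coin $g$ has value $2$. If $\alpha>2$, then $g-2f$ is an even cycle $w'-w$, and it pairs to $2$ with $\zeta$. By \eqref{eq:zeta}, either $|w|=2$, or else $w'=\zeta$ and $|w|=3$. The first is impossible, because an odd root involves only coins of value at least $\alpha$ and so is orthogonal to $g-2f$. The second gives $|g-2f|=3$, which is false. Hence $\alpha=2$, and the payment $x-2f$ lies in $\W$.

Finally, an unmarked coin of value $\beta$ or $\gamma$ would form, with $y$ or $z$, an odd root orthogonal to $u$.
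\end{proof}

\begin{lemma}\label{lem:norm3}
If $\ell=1$, every $w\in\W$ of norm $3$ is $y-f-h$ or $h-z-f$ for an unmarked coin $h$.
\end{lemma}
\begin{proof}
The equation $w\cdot u=2$ shows that $w$ involves $-f$ and does not involve $x$. Then $w\cdot\zeta=2$ shows that its $(y,z)$--coordinates are $(1,0)$ or $(0,-1)$.
\end{proof}

\begin{prop}\label{prop:beta2}
If $\beta=2$, then $\tau$ has core \textup{(i)} or \textup{(ii)}.
\end{prop}
\begin{proof}
The coins of value at most $3$ are $x,y,z$ and the $f_i$, and the payment $y-f_1-f_\ell$ lies in $\W$. If $\ell=2$, no value is tight, and we obtain (i). If $\ell=1$, let $g_1,\dots,g_s$ be the coins of value $4$. By Lemma~\ref{lem:norm3}, the elements of $\W$ of norm $3$ are exactly the $g_i-z-f$. Since $|\zeta|=4$ and $|u|=5$, no norm is skipped, and we obtain (ii).
\end{proof}

\begin{prop}\label{prop:betabig}
If $\beta>2$, then $\tau$ has core \textup{(iii)}, \textup{(iv)} or \textup{(v)}.
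\end{prop}
\begin{proof}
Let $g_1,\dots,g_s$ be the unmarked coins of value $2$. The roots in $\W$ are the $x-g_i$. Let $d$ be the least value above $2$. If $d<\beta$, then $d$ is not tight, and $v_d$ uses a coin of value $2$, which we may take to be $x$. Then $v_d$ is odd and $v_d\cdot u\in\{0,\pm1\}$, contrary to \eqref{eq:key}. So $d=\beta$. Let $v$ be a payment for $y$.

Suppose that $v$ omits a coin of value $2$, which we may take to be $x$. Then $v$ is odd and $v\cdot\zeta_i=1+c_i\in\{1,2\}$. By \eqref{eq:zeta}, $|v|=3$ and all $c_i=1$. As $\beta>2$, this means that $\ell=1$ and $v=y-f-g_1$. Also $s=1$, since $v$ would be orthogonal to $x-g_2$. The norms $2,3,4,5$ all occur in $\W_4$, and we obtain (iii).

Otherwise $v=y-x-G-\sum c_if_i$. This cycle is even and orthogonal to the $x-g_i$, so its ends are elements of $\W$ of norm at least $3$. We have
\[
v\cdot\zeta_i=c_i\ge0,\qquad v\cdot u=c_1+c_\ell-1 .
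\]

Let $\ell=2$, so that $|u|=3$. If $v\cdot u\ne0$, then \eqref{eq:key} shows that $v=\pm(w-u)$ with $|w|\ge4$. Then $v\cdot u$ and $v\cdot\zeta_1$ are nonzero and of opposite signs, which the formulas above do not allow. So we may assume that $(c_1,c_2)=(1,0)$, and $\beta=2s+3$. Now $v$ shares an end with the root $\zeta_1-\zeta_2$, and this end is not $\zeta_2$, because $v\cdot\zeta_2=0$. Hence $\zeta_1-v=2x+G-z$ lies in $\W$. No value is tight, and we obtain (iv).

Let $\ell=1$. Every even root is orthogonal to $\zeta$, so $\zeta$ is the only element of $\W$ of norm $4$. For $w\in\W$ with $|w|\ge3$, the pair $(w\cdot\zeta,\,w\cdot u)$ is therefore
\[
(2,2)\text{ if }|w|=3,\qquad(4,3)\text{ if }w=\zeta,\qquad(3,5)\text{ if }w=u,\qquad(3,4)\text{ otherwise}.
\]
The corresponding pair for $v$ is $(0,-1)$, $(1,1)$ or $(2,3)$. Only the first is a difference of two pairs in the list. So $c_1=0$, $\beta=2s+2$, and the ends of $v$ are $u$ and $u+v=y-G-2f$. Since $v$ covers a single segment, no norm between $|u|$ and $|u+v|$ occurs in $\W$. An element of norm $3$ would pair to $1$ with $x-g_1$, so by Lemma~\ref{lem:norm3} it would be $y-f-g_1$. This is impossible because $\beta$ is even. We obtain (v).
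\end{proof}

\section{$\alpha=1$}\label{sec:one}

Here $\beta=\gamma$, and we call this value $k$. We take the odd roots $x-f_i$ to lie in $\W$.

\begin{lemma}\label{lem:ell}
We have $k-2\le\ell\le k$, and the only coins of value at most $k$ are $x,y,z$ and the $f_i$.
\end{lemma}
\begin{proof}
If $\ell>k$, the odd cycle $y-f_1-\dots-f_k$ is orthogonal to $x-f_\ell$. So $\ell\le k$, which settles the case $k=1$.

Let $k>1$, and let $h$ be a coin of least value $d>1$. If $d<k$, then $d$ is not tight, and $h-x-f_1-\dots-f_{d-1}$ is an odd cycle orthogonal to $x-f_1$. So $d=k$, and $k\le\ell+2$ because $\tau$ is a changemaker. An unmarked coin $g$ of value $k$ would give an odd root $y-g$. This root is orthogonal to $x-f_1$ if $\ell>0$, and to the odd cycle $2x-z$ if $\ell=0$.
\end{proof}

If $\ell=k$, then no value is tight, $y-F$ and $z-F$ lie in $\W$, and $\tau$ has core (vi). Two cases remain.

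\begin{prop}\label{prop:tight}
If $\ell=k-2$, then $\tau$ has core \textup{(vii)} or \textup{(viii)}.
\end{prop}
\begin{proof}
The value $k$ is tight. The cycles $T=2x+F-y$ and $T'=2x+F-z$ have norm $k+3$, and we may take them to lie in $\W$. Call $w\in\W$ \emph{short} if $3\le|w|<k+3$. A short $w$ satisfies $w\cdot(x-f_i)=1$ and $w\cdot T=w\cdot T'$, so
\[
w=x+\phi\,(x+F)-\eta\,(y+z)+w',
\]
where $w'$ is supported on coins of value greater than $k$. The integer $\phi$ is even, since $w$ is odd. The equation $w\cdot T=|w|-1$ becomes
\[
\phi^2+\ell\phi(\phi-1)+\eta(2\eta-1)+|w'|=2 .
\]
All four terms are nonnegative. Hence $\phi=0$, and
\begin{equation}\label{eq:short}
w=x-y-z+g\qquad\text{or}\qquad w=x+g-h
\end{equation}
for coins $g,h$ of value greater than $k$.

If no value exceeds $k$, we have (vii) with $t=0$. Otherwise let $e$ be a coin of least value $d>k$. Since $d$ is not tight, $d\le3k-1$. We claim that $d=2k-1$. If $d=k+j$ with $1\le j\le k-2$, or $d=2k+j$ with $1\le j\le k-1$, consider respectively
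\[
e-y-f_1-\dots-f_j\qquad\text{or}\qquad e-x-y-z-f_1-\dots-f_{j-1}.
\]
Up to sign this is a short element, contrary to \eqref{eq:short}. If $d=2k$, then $e-y-z$ is an even cycle of norm $3$, orthogonal to the roots in $\W$ and to $T-T'$, but not to $T$. By \eqref{eq:key}, its left end is short. There is no coin of value $2k-1$, so by \eqref{eq:short} every short element has norm $3$. But then the right end has norm $4$ and is also short, a contradiction. This proves the claim.

Let $g_1,\dots,g_t$ be the coins of value $2k-1$. Each $x-y-z+g_i$ lies in $\W$. If there are no other short elements, we obtain (vii). A short element $x+g-h$ must pair to $2$ with each $x-y-z+g_i$. So $g$ is the only coin of value $2k-1$, and $h$ has value $2k$. Every coin of value $2k$ gives such an element, and we obtain (viii).
\end{proof}

\begin{prop}\label{prop:last}
If $\ell=k-1$, then either $\tau$ has core \textup{(xi)} or \textup{(xii)}, or one of the following holds:
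\begin{itemize}
\item[\textup{(ix)}] $\tau=(1^{[k]},k,k,2k,4k+1)$, and the norms in $\W$ are $2^{[k-1]},5,6,k+5,k+5$;
\item[\textup{(x)}] $\tau=(1^{[k]},k,k,2k+1,4k+1)$, and the norms in $\W$ are $2^{[k-1]},4,6,k+5,k+5$.
\end{itemize}
\end{prop}
\begin{proof}
No value is tight, so each segment is covered by exactly one $v_d$. Put $E=x+F$. The even cycles $y-z$ and $E-y$ have one end in common. Let $Y,Z$ be the ends of $y-z$, and let $O$ be the other end of $E-y$. Let $J$ be the part of the rim covered by $E-y$. It is the segment of $v_k$ if $k>1$, and a single vertex if $k=1$. Every root either lies in the plane $\Pi$ spanned by $y-z$ and $E-y$, or is orthogonal to $\Pi$. So $O,Y,Z$ are the only spokes that meet $J$. In particular, $J$ does not contain the vertex $0$.

For $d>k$, define the \emph{trace} of $v_d=h-A$ to be the part of $A$ of value at most $k$. Let $u$ be the payment that covers the first segment, and call the other $v_d$ with $d>k$ \emph{later} payments.

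A later payment has no end at the vertex $0$, so it is even and orthogonal to the $x-f_i$. Its trace is therefore $0$, $y+z$, $E+y$ or $E+z$. The last two are excluded by minimality if $k>1$, and can be permuted into $y+z$ if $k=1$. So we may assume the following.
\begin{itemize}
\item[$(*)$] A later payment has neither $Y$ nor $Z$ as an end. Its trace is $y+z$ if $O$ is one of its ends, and $0$ otherwise.
\end{itemize}

After reflecting in some $x-f_i$, we may assume that $u$ is odd. It then has the same nonzero pairing with every $x-f_i$. Up to exchanging $y$ and $z$, its trace is therefore $x$, $x+y+z$ or $F+y$. When $k=1$, the first of these can be permuted into the third.

\smallskip\noindent\textbf{Case 1.} \emph{The trace of $u$ is $x$, and $k>1$.}
Pairing with $\Pi$ shows that $O$ is an end of $u$. The payment for the least value above $k$ has a trace worth more than $k$, so it is a later payment with end $O$. Together with $u$ and $v_k$, this gives three different segments at one vertex, which is absurd.

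\smallskip\noindent\textbf{Case 2.} \emph{The trace of $u$ is $x+y+z$.}
Now $u$ is orthogonal to $\Pi$. So any segment adjacent to $J$ is covered by a later payment $v$ with trace $y+z$. There is such a segment to the left of $J$. For any such $v$ we have $u\cdot v\ge1$: the coins $y,z$ contribute $2$, and only the smaller of the two coins being paid for can contribute $-1$. So $v$ shares an end with $u$ and covers the second segment. Hence the rim consists of two segments followed by $J$, and exactly two values exceed $k$.

The inequality $u\cdot v\ge1$ persists when equal coins of value greater than $k$ are permuted in $u$. The roots formed from such coins are exactly the roots at the vertex between the first two segments. If there were any, one of them would reflect $u$ to a cycle sharing no end with $v$. So there are just two coins $g,h$ of value greater than $k$. Since $u\cdot v=1$, the smaller one occurs in the payment for the larger. Thus
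\[
(u,v)=(h-x-y-z-g,\ g-y-z)\quad\text{or}\quad(h-x-y-z,\ g-y-z-h).
\]
The lengths of the two segments are $(3,1)$ or $(2,2)$, and $J$ has length $k-1$. This gives (ix) and (x).

\smallskip\noindent\textbf{Case 3.} \emph{The trace of $u=h-A$ is $F+y$.}
We have $u\cdot(E-z)=1-k$, so $k\le2$ by Lemma~\ref{lem:cycles}(3). Since $u\cdot(y-z)\ne0$, the ends of $u$ are the base and one of $Y,Z$. Up to sign there are only two such cycles, namely $u$ and its reflection in $y-z$. So $h$ is the only coin of its value. By $(*)$, $u$ is orthogonal to all later payments.

Suppose that some value lies strictly between $k$ and the value of $h$. The least such value has payment $g-y-z$, so it is $2k$. Orthogonality to $u$ shows that $A$ contains every coin $g$ of value $2k$. A second such value would have a payment $v$ that uses either $y,z$ and a coin of value $2k$, or two coins of value $2k$. Then $u\cdot v\ge2-1$, a contradiction. In all cases, therefore, $u=h-G-F-y$, where $G$ is the sum of $s\ge0$ coins of value $2k$, and no other coin has a value between $k$ and that of $h$.

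If $k=1$, then $s\ge1$. The vectors listed in (xi) are odd cycles by Lemma~\ref{lem:irred}(1), and they pair positively with each other. So we obtain (xi). If $k=2$, then $u$ and its reflection in $y-z$ lie in $\W$. Since $u\cdot(E-z)=-1$, we have $O=u+(E-z)=h-G+x-y-z$. The other end of $g_i-y-z$ is then $h-G+x-g_i$, and we obtain (xii).
\end{proof}

\section{Determining $p$ and $q$}\label{sec:pq}

\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.35}
\caption{The changemakers. Here $q=|\sigma|/4$. Unless stated otherwise, $s,t\ge0$ and $k\ge1$.}\label{tab:final}
\resizebox{\textwidth}{!}{%
\begin{tabular}{@{}llllll@{}}\toprule
 & $\sigma$ & Norms in $\W$ & Type & $r$ & $p$\\\midrule
(i) & $(1,2,2,3,3,7)$ & $3,3,4,4$ & Spor. & & $11$\\
(ii) & $(1,2,3,3,7,8^{[s]},(8s+10)^{[t]})$ & $3^{[s]},4,5,5,(s+6)^{[t]}$ & 4 & $-2s-3$ & $2r^2t-4r+1$\\
(iii) & $(1,2,3,4,5,9)$ & $2,3,4,5$ & Spor. & & $13$\\
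(iv) & $(1,2,2,3,4^{[s]},4s+5,4s+9,(8s+14)^{[t]})$ & $2^{[s]},3,4,4,s+5,(s+6)^{[t]}$ & 2 & $4s+7$ & $(4r+2)t+2r+5$\\
(v) & $(1,2,3,4^{[s]},4s+3,4s+7,(8s+10)^{[t]})$, $s\ge1$ & $2^{[s]},4,5,s+5,(s+6)^{[t]}$ & 2 & $-4s-5$ & $-(4r+2)t-2r+3$\\
(vi) & $(1,1,2^{[k]},2k-1,2k+1)$, $k\ge2$ & $2^{[k]},(k+1)^{[2]}$ & 1A & & $2k-1$\\
(vii) & $(1,1,2^{[k-2]},2k-1,2k+1,(4k-2)^{[t]})$, $k\ge2$ & $2^{[k-2]},4^{[t]},(k+3)^{[2]}$ & 3B & $2t+1$ & $r(2k-1)+4$\\
(viii) & $(1,1,2^{[k-2]},2k-1,2k+1,4k-2,(4k)^{[t]})$, $k\ge2$, $t\ge1$ & $2^{[k-2]},3^{[t]},4,(k+3)^{[2]}$ & 3A & $2t+3$ & $2rk+1$\\
(ix) & $(1,1,2^{[k-1]},2k-1,2k+1,4k,8k+2)$ & $2^{[k-1]},5,6,(k+5)^{[2]}$ & 1B & & $22k+3$\\
(x) & $(1,1,2^{[k-1]},2k-1,2k+1,4k+2,8k+2)$ & $2^{[k-1]},4,6,(k+5)^{[2]}$ & 1B & & $22k+5$\\
(xi) & $(1,1,1,3,4^{[s]},4s+2,(4s+6)^{[t]})$, $s+t\ge1$ & $(s+2)^{[3]},(s+3)^{[s]},(s+4)^{[t]}$ & 5 & $2s+3$ & $(r^2-2r-1)(t+1)-2r+5$\\
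(xii) & $(1,1,2,3,5,8^{[s]},8s+6,(8s+14)^{[t]})$ & $2,(s+3)^{[2]},s+4,(s+5)^{[s]},(s+6)^{[t]}$ & 4 & $2s+3$ & $2r^2(t+1)-4r+1$\\\bottomrule
\end{tabular}}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By Sections~\ref{sec:big} and~\ref{sec:one}, either $\tau$ is as in (ix) or (x), or it has a core from Table~\ref{tab:cores}. In the latter case we apply Lemma~\ref{lem:extend} with the tabulated $\lambda$. Each $\lambda$ has nonnegative entries and vanishes at a coin of value $1$. So the set $A$, if it exists, is $\lambda$ or $\tau_D-\lambda$.

The vector $\tau_D-\lambda$ has an entry greater than $1$, except for core (vi) with $k=1$. There it is $x+y+f$, of value $3$, and we get row (xi) of Table~\ref{tab:final} with $s=0$. In this case $t\ge1$, because $m\ge1$.

The vector $\lambda$ is a set containing an even number of marked coins only for the cores (ii), (iv), (v), (xi) and (xii). These cores may be followed by $t\ge0$ coins of value $\tau\cdot\lambda$, which is respectively $4s+5$, $4s+7$, $4s+5$, $2s+3$ and $4s+7$. In all remaining cases $\tau=\tau_D$.

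This determines $\tau$ and the norms in $\W$. We recover $\sigma$ by doubling the unmarked values and adjoining the entries \eqref{eq:odd}, and then $q=|\tau|=|\sigma|/4$. If $\W$ has $n_j$ elements of norm $j+2$, the definition of $\Gamma$ gives
\begin{equation}\label{eq:cf}
q/p=[n_0+2,\dots,n_{m-1}+2,\,n_m+1]^- .
\end{equation}
Evaluating these continued fractions gives the last three columns of Table~\ref{tab:final}.
\end{proof}

\begin{ex}
In row (vii), formula \eqref{eq:cf} reads $q/p=[k,2,t+2,2^{[k-2]},3]^-$. We have $[2^{[k-2]},3]^-=(2k-1)/(2k-3)$. Working to the left, the next three numerators are
\[
(t+1)(2k-1)+2,\qquad p=(2t+1)(2k-1)+4,\qquad q=(2k-1)\big(t(2k-1)+k+1\big).
\]
So $q=(p-1)(p-4)/(2r)$ with $r=2t+1$. As $k\ge2$ varies, $p$ runs over the integers greater than $r+4$ that are congruent to $r+4$ modulo $2r$. This is type 3B.
\end{ex}

In the same way, for each type and each admissible $r$, the last column of Table~\ref{tab:final} lists exactly the values of $p$ allowed by Table~\ref{tab:types}. So the two tables contain the same pairs $(p,q)$.

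\section{Realizing the changemakers by knots}\label{sec:knots}

Let $\theta_1,\theta_2,\dots$ be the Artin generators of the braid groups. Put $\delta_B=\theta_1\cdots\theta_{B-1}$ and $\db_B=\theta_{B-1}\cdots\theta_1$, so that $\delta_B^B=\db_B^B$ is the full twist on $B$ strands. We use only the constructive half of \cite[Theorem~1.1]{Shang}. It is proved by direct computation with the braids, independently of any lattice classification. In our parameters it reads as follows.

\begin{theorem}[Shang]\label{thm:shang}
For each $\sigma$ in Table~\ref{tab:final}, the closure $K_\sigma$ of the corresponding braid below is a P/SF knot with $S^3_{4q}(K_\sigma)\cong P(p,q)$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{rl@{\qquad}rl@{\qquad}rl}
\textup{(i)}&\delta_7^{10}\delta_3^2&
\textup{(v)}&\delta_{8s+10}^{(8s+10)t+4s+8}\delta_{8s+8}^{-1}&
\textup{(ix)}&\delta_{8k+2}^{12k+2}\db_{4k}^{-2k-1}\\
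\textup{(ii)}&\delta_{8s+10}^{(8s+10)t+8}\delta_8^{-1}&
\textup{(vi)}&\delta_{2k+1}^{4k}\delta_2^2&
\textup{(x)}&\delta_{8k+2}^{12k+4}\delta_{4k}^{-2k-1}\\
\textup{(iii)}&\delta_9^{14}\delta_5^2&
\textup{(vii)}&\delta_{4k-2}^{(4k-2)t+4k}\delta_{4k-4}^{1-2k}&
\textup{(xi)}&\delta_{4s+6}^{(4s+6)t+4s+2}\delta_4\\
\textup{(iv)}&\delta_{8s+14}^{(8s+14)t+4s+8}\delta_{8s+12}&
\textup{(viii)}&\delta_{4k}^{4kt+6k-1}\db_{4k}^{-2}&
\textup{(xii)}&\delta_{8s+14}^{(8s+14)t+8s+6}\delta_8^{-1}
\end{array}
\]
\end{theorem}

\subsection{Matching knots with changemakers}
Some manifolds occur more than once in Table~\ref{tab:final}, so we still have to check that $K_\sigma$ carries $\sigma$.

\begin{lemma}\label{lem:twist}
The unknot carries $(1)$. If $K$ carries $\sigma$, and $K'$ is obtained from $K$ by a positive full twist on $j\ge1$ coherently oriented strands, then $K'$ carries $(\sigma,j)$.
\end{lemma}
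\begin{proof}
For the unknot, use $\overline{\mathbb{CP}}{}^2$. For the second claim, add a split $(+1)$--framed unknot to the diagram of $W_N(K)$ and slide the $j$ strands over it. This embeds $W_{N+j^2}(K')$ in $W_N(K)\#\mathbb{CP}^2$, with its generator in the class $(1,j)$.
\end{proof}

For braids, write $\omega\sim\omega'$ if the closures are isotopic as unoriented links. Write $\omega\xrightarrow{j}\omega'$ if the closure of $\omega$ is obtained from that of $\omega'$ by a positive full twist on $j$ strands. We need three standard facts. If $\omega$ is a braid on the first $C$ strands, then
\begin{equation}\label{eq:moves}
\delta_B^C\,\omega\sim\db_C^B\,\omega\quad(B\ge C),\qquad\qquad\delta_{C+j}^{j}\,\omega\xrightarrow{j}\delta_C^{j}\,\omega\quad(j\ge1).
\end{equation}
To see this, let $j\le C<B$. Destabilizing with the help of $\delta_B^j=\delta_{B-1}^j\theta_{B-1}\cdots\theta_{B-j}$ gives
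\[
\delta_B^j\,\omega\sim\delta_{B-1}^j\theta_{B-2}\cdots\theta_{B-j}\,\omega=\db_j\delta_{B-1}^j\,\omega .
\]
By iteration, $\delta_B^j\omega\sim\db_j^{B-C}\delta_C^j\omega$. This proves the first relation, and the second for $j\le C$. Reading words backwards exchanges $\delta$ and $\db$ without changing closures. So for $j>C$ we have $\delta_{C+j}^j\omega\sim\db_j^{C+j}\omega\xrightarrow{j}\db_j^C\omega\sim\delta_C^j\omega$.

The third fact is that $\db_B^j\delta_B^j$ is the product of full twists on all $B$ strands and on the last $j$ strands with a negative full twist on the first $B-j$ strands. For $j=1,2$ this says
\begin{equation}\label{eq:bar}
\db_B^{-1}=\delta_B^{1-B}\delta_{B-1}^{B-1},\qquad\qquad\db_B^{-2}=\delta_B^{2-B}\delta_{B-2}^{B-2}\theta_{B-1}^{-2}.
\end{equation}

\begin{prop}\label{prop:carry}
For every $\sigma$ in Table~\ref{tab:final}, the knot $K_\sigma$ carries $\sigma$.
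\end{prop}
\begin{proof}
Raising $t$ by one adds a full twist on all strands of the braid, and it appends the number of strands to $\sigma$. By Lemma~\ref{lem:twist}, we may therefore set $t=0$.

Consider first the rows (i), (iii), (iv), (v), (vii), (ix) and (x). With the $2$'s deleted, their sequences of norms are
\begin{gather*}
(3,3,4,4),\quad(3,4,5),\quad(3,4,4,s+5),\quad(4,5,s+5)\text{ with }s\ge1,\\
(k+3,k+3),\quad(5,6,k+5,k+5),\quad(4,6,k+5,k+5).
\end{gather*}
None of these arises anywhere else in Table~\ref{tab:final}, except that the fifth arises in row (vi), with a different number of $2$'s. So in these cases $(p,q)$ determines $\sigma$. By Theorems~\ref{thm:greene}(2) and~\ref{thm:lattice}, $K_\sigma$ carries $\sigma$.

In the other five rows, \eqref{eq:moves} and \eqref{eq:bar} untwist the braid to a torus knot:
\begin{align*}
\text{(ii)}\quad&\delta_{8s+10}^8\delta_8^{-1}\sim\db_8^{8s+10}\delta_8^{-1}\sim\delta_8^{8s+10}\db_8^{-1}\xrightarrow{7}\delta_8^{8s+3},\\
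\text{(vi)}\quad&\delta_{2k+1}^{4k}\delta_2^2\xrightarrow{2k+1}\delta_{2k+1}^{2k-1}\delta_2^2\xrightarrow{2k-1}\delta_2^{2k+1},\\
\text{(viii)}\quad&\delta_{4k}^{6k-1}\db_{4k}^{-2}\xrightarrow{4k-2}\delta_{4k}^{2k+1}\theta_{4k-1}^{-2}\sim\delta_{4k}^{2k+1}\delta_2^{-2}\xrightarrow{2k+1}\delta_{2k-1}^{2k+1}\delta_2^{-2}\xrightarrow{2k-1}\delta_{2k-1}^2\delta_2^{-2}\sim\delta_2^{2k-3},\\
\text{(xi)}\quad&\delta_{4s+6}^{4s+2}\delta_4\xrightarrow{4s+2}\delta_4^{4s+3},\\
\text{(xii)}\quad&\delta_{8s+14}^{8s+6}\delta_8^{-1}\xrightarrow{8s+6}\delta_8^{8s+5}.
\end{align*}
Following the Euclidean algorithm, the same moves untwist these torus knots to the unknot. The twists involve, respectively,
\[
(8^{[s]},3,3,2),\qquad(2^{[k]}),\qquad(2^{[k-2]}),\qquad(4^{[s]},3),\qquad(8^{[s]},5,3,2)
\]
strands. In each row we have used exactly the entries of $\sigma$ that exceed $1$. Twists on one strand supply any further entries equal to $1$, and Lemma~\ref{lem:twist} finishes the proof.
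\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every manifold in Table~\ref{tab:types} occurs in Table~\ref{tab:final}, so it is realized by Theorem~\ref{thm:shang}.

Conversely, let $S^3_{4q}(K)\cong P(p,q)$, and let $\sigma$ be a changemaker of $K$. By Theorem~\ref{thm:lattice}, $\sigma$ and $(p,q)$ are given by a row of Table~\ref{tab:final}. So $P(p,q)$ appears in Table~\ref{tab:types}. The Berge--Kang knot $K_0=K_\sigma$ has the same $4q$--surgery as $K$, and it carries $\sigma$ by Proposition~\ref{prop:carry}. Corollary~\ref{cor:hfk} now gives $\widehat{HFK}(K_0)\cong\widehat{HFK}(K)$.
\end{proof}

\end{document}
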